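\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{\textbf{Constant sign Green's function for the simply supported beam without disconjugacy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the fourth-order operator
\[T[M]\,u\equiv u^{(4)}+p_1(t)\,u'''+p_2(t)\,u''+p_3(t)\,u'+(p_4(t)+M)\,u\,,\quad t\in I\equiv[a,b]\,,\]
with arbitrary real continuous coefficients, on the space
\[X=\{u\in C^4(I)\mid u(a)=u''(a)=u(b)=u''(b)=0\}\,.\]

With no further hypothesis, we determine all $M$ for which its Green's function has constant sign. Either there are none, or they form two adjacent intervals, whose ends are given by finitely many characteristic equations attached to pairs of conjugate points. The number $n$ of interior conjugate points is constant along both intervals, and a parity rule assigns each pair to one of the two ends. For $n=0$ we obtain the formulas that Cabada and Saavedra proved under a disconjugacy assumption. For $n\ge1$ those formulas can fail, and every pair allowed by the rule is needed, already for operators $u^{(4)}+p(t)\,u''+M\,u$.
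\end{abstract}

\section{Introduction}

We describe the values of $M$ for which $T[M]=L+M$, where
\[L\,u\equiv u^{(4)}+p_1\,u'''+p_2\,u''+p_3\,u'+p_4\,u\,,\qquad p_1,\dots,p_4\in C(I)\,,\]
is strongly inverse positive or strongly inverse negative in the space $X$ of the simply supported beam.

For $L\,u=u^{(4)}$, the positive case is due to Schr\"oder \cite{Sch} and the negative one to Cabada, Cid and Sanchez \cite{CCS}. Sufficient conditions for $u^{(4)}+c(t)\,u$ are given in \cite{DH}. The closest earlier work is that of Cabada and Saavedra \cite{CS}. They assume that $p_1\in C^3(I)$, $p_2\in C^2(I)$, $p_3=p_4=0$ and that
\begin{equation}\label{L2}
y''+p_1\,y'+p_2\,y=0
\end{equation}
is disconjugate on $I$. They prove that the two parameter sets are $(-\lambda_1,-\lambda_2]$ and $[-\lambda_3,-\lambda_1)$, where $\lambda_1$ is the least positive eigenvalue in $X$, and $\lambda_2$, $\lambda_3$ are selected among the first eigenvalues of four two-point problems. In \cite{CS2} they extend the method to higher order and other boundary conditions, under a factorization property $(T_d)$ which again implies disconjugacy.

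Without such assumptions, general results give a maximum or anti-maximum principle in some neighborhood of a simple eigenvalue with positive direct and adjoint eigenfunctions \cite{ClS,SS,AG}. Spectral conditions of this kind are also known to be necessary \cite{DG}. These results do not locate the ends of the neighborhood.

In Theorem \ref{T:main} we locate them for every $L$. The ends are the \emph{contact values} nearest to $\lambda_1$, at which a solution and an adjoint solution, each simply supported at one end and clamped at some point of $I$, have zero Lagrange bracket. An integer $n$, the \emph{index} of $L$, tells which clamping points have to be examined. The operators of \cite{CS} have index zero. So does every self-adjoint operator whose least eigenvalue is simple with a strongly positive eigenfunction.

One might hope that the two-point problems of \cite{CS} always suffice. They do not. For $u^{(4)}+p\,u''$ on $[0,\pi]$, where \cite{CS} requires $p<1$, they give the right answer for all $p<5$, and the wrong one at both ends for $5<p<10$. Theorem \ref{T:opt} shows that no type of contact can be removed from our description, even within the class of operators of \cite{CS}. In particular, the change of sign may start in the interior of $I\times I$.

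The description of conjugate points by Wronskians of two solutions is classical, see \cite{LN}, and fourth-order Green's functions were studied as planar trajectories in \cite{Kr}. The monotonicity argument in Step 2 of the main proof is standard, see \cite[Section 1.8]{Cab}.

\section{Preliminaries}

We put $\lambda=-M$. A real $\lambda$ is \emph{regular} if it is not an eigenvalue of $L$ in $X$, and then $G_\lambda$ (or $G$) is the Green's function of $L-\lambda$ in $X$. For $\sigma=\pm1$, we say that $G_\lambda$ \emph{has sign} $\sigma$ if $\lambda$ is regular and $\sigma\,G_\lambda\ge0$ on $I\times I$. As in \cite{CS}, we use the following spaces of $C^4$ functions:
\begin{align*}
X_1&:\ u(a)=u(b)=u'(b)=u''(b)=0\,,\\
X_3&:\ u(a)=u'(a)=u''(a)=u(b)=0\,,\\
U_{[c,b]}&:\ u(c)=u'(c)=u(b)=u''(b)=0\,,\\
V_{[a,c]}&:\ u(a)=u''(a)=u(c)=u'(c)=0\,.
\end{align*}

Let $\rho(t)=(t-a)(b-t)$. If $f\in C^1(I)$ vanishes at $a$ and $b$, then
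\begin{equation}\label{quot}
\frac{f(t)}{\rho(t)}=\frac1{b-a}\int_0^1\Big(f'\big(a+\theta(t-a)\big)-f'\big(b+\theta(t-b)\big)\Big)\,d\theta
\end{equation}
is continuous on $I$. We write $f\gg0$ if this quotient is positive on $I$, that is, if $f>0$ on $(a,b)$ and $f'(a)>0>f'(b)$.

\begin{definition}
$T[M]$ is strongly inverse positive (negative) in $X$ if it is invertible in $X$ and the conditions $u\in X$, $T[M]\,u\gneqq0$ imply $u\gg0$ (respectively $-u\gg0$).
\end{definition}

We shall need the strong form of the Krein--Rutman theorem \cite{KR}.

\begin{theorem}\label{T:KR}
A compact linear operator on $C(I)$ which maps each $f\gneqq0$ to a function positive on all of $I$ has a simple positive eigenvalue with an eigenfunction positive on all of $I$.
\end{theorem}

\section{The adjoint operator and the Green's function}

Since the coefficients are only continuous, we define the adjoint by means of the quasi-derivatives
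\[v^{[0]}=v,\quad v^{[1]}=v'-p_1v,\quad v^{[2]}=(v^{[1]})'+p_2v,\quad v^{[3]}=(v^{[2]})'-p_3v,\]
as $L^*v=(v^{[3]})'+p_4v$. The Lagrange bracket
\[[u,v]=u'''v-u''v^{[1]}+u'v^{[2]}-u\,v^{[3]}\]
satisfies $[u,v]'=v\,Lu-u\,L^*v$. Thus it is a constant, nondegenerate pairing between \emph{solutions}, $Lu=\lambda u$, and \emph{adjoint solutions}, $L^*v=\lambda v$.

The \emph{data} of $u$ and $v$ at a point are the values of $(u,u',u'',u''')$ and $(v,v^{[1]},v^{[2]},v^{[3]})$. If the first nonzero datum at $c$ has order $k$, the function is asymptotic to a nonzero multiple of $(t-c)^k$. So nontrivial solutions of both equations have finitely many zeros. A zero is \emph{multiple} if the first derivative vanishes there too.

For $e\in\{a,b\}$, let $S_e$ be the plane of solutions with $u(e)=u''(e)=0$. Its annihilator is the plane $S_e^*$ of adjoint solutions with $v(e)=v^{[2]}(e)=0$. Let $y_1,y_2\in S_a$ have data $(0,1,0,0)$ and $(0,0,0,1)$ at $a$, and let $y_3,y_4\in S_b$ have these data at $b$. With $W(f,g)=fg'-f'g$, put
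\[W_a=W(y_1,y_2)\,,\quad W_b=W(y_3,y_4)\,,\quad \Omega=W_aW_b'-W_a'W_b\,,\]
\[\Delta=W_a'(b)=(y_1y_2''-y_2y_1'')(b)\,,\qquad E(t)=\exp\int_t^bp_1\,.\]
Then $\lambda$ is regular if, and only if, $\Delta\ne0$. By Taylor's formula,
\begin{equation}\label{ends}
W_e(t)=\tfrac13(t-e)^3+O(|t-e|^4)\,,\qquad W_e'(t)=(t-e)^2+O(|t-e|^3)\,,
\end{equation}
uniformly when $\lambda$ and the coefficients stay bounded. By Liouville's formula, the Wronskian of $y_1,\dots,y_4$ is $-\Delta E$. Evaluating it at $a$ gives $W_b'(a)=\Delta E(a)$.

\begin{lemma}\label{L:G}
Let $\lambda$ be regular and let $z_1,\dots,z_4$ be the adjoint solutions with $[y_k,z_l]=\delta_{kl}$, so that $z_1,z_2\in S_b^*$ and $z_3,z_4\in S_a^*$. Then
\begin{equation}\label{G}
G(t,s)=\begin{cases}-y_1(t)z_1(s)-y_2(t)z_2(s)\,,&t\le s\,,\\ \phantom{-}y_3(t)z_3(s)+y_4(t)z_4(s)\,,&t\ge s\,,\end{cases}
\end{equation}
and its transpose is the Green's function of the adjoint problem. Moreover,
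\begin{equation}\label{wr}
W(z_1,z_2)=-\frac{W_b}{\Delta E}\,,\qquad W(z_3,z_4)=-\frac{W_a}{\Delta E}\,,\qquad G(t,t)=\frac{\Omega(t)}{\Delta E(t)}\,.
\end{equation}
The function $H_\lambda(t,s)=G_\lambda(t,s)/(\rho(t)\rho(s))$ extends continuously to $I\times I$, and it depends continuously on $\lambda$ in the uniform norm.
\end{lemma}

\begin{proof}
The relations $[y_k,z_l]=\delta_{kl}$ say that the inverse of the Wronskian matrix of $y_1,\dots,y_4$ has rows $(-z_l^{[3]},z_l^{[2]},-z_l^{[1]},z_l)$. Hence
\[\sum_{m=1}^4y_m^{(k)}z_m^{[l]}=(-1)^l\delta_{k+l,3}\,,\qquad 0\le k,l\le3\,.\]
These are the continuity and jump conditions of both Green's functions, which proves \eqref{G}. They also show that $G$, $G_t$, $G_s$ and $G_{ts}$ are continuous across the diagonal. Applying \eqref{quot} in each variable expresses $H_\lambda$ as a bounded linear function of $G_{ts}\in C(I\times I)$, and this gives the last assertion.

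The first two identities in \eqref{wr} are Jacobi's formula for the minors of an inverse matrix. By Cramer's rule, $-\Delta E(t)\,G(t,t)$ is the Wronskian determinant with its last row replaced by $(0,0,y_3,y_4)$. Expanding along the first two columns, we get $-W_aW_b'+W_a'W_b$.
\end{proof}

For arbitrary bases $u_1,u_2$ of $S_a$ and $v_1,v_2$ of $S_b^*$, formula \eqref{G} becomes
\begin{equation}\label{GB}
G(t,s)=-\sum_{k,l}(B^{-1})_{lk}\,u_k(t)\,v_l(s)\quad(t\le s)\,,\qquad B_{kl}=[u_k,v_l]\,.
\end{equation}
For $t\ge s$ one interchanges $a$ and $b$ and drops the minus sign. If $u_k=y_k$ and $v_1,v_2$ have data $(0,1,0,0)$, $(0,0,0,1)$ at $b$, evaluation at $b$ gives
\begin{equation}\label{detB}
\det B=-\Delta\,.
\end{equation}

\section{Strongly inverse positive character and the principal eigenvalue}

We first show that a Green's function of constant sign cannot be too degenerate.

\begin{lemma}\label{L:nd}
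Suppose that $G_\lambda$ has sign $\sigma$, and let $e\in\{a,b\}$.
\begin{enumerate}
\item[(i)] For $c\in I\setminus\{e\}$, each of $S_e$ and $S_e^*$ contains a function which does not vanish at $c$.
\item[(ii)] The zeros of $W_e$ in $I\setminus\{e\}$ are simple.
\item[(iii)] For every $c\in I$, the functions $H_\lambda(c,\cdot)$ and $H_\lambda(\cdot,c)$ have finitely many zeros.
\end{enumerate}
Consequently, $T[-\lambda]$ is strongly inverse positive (negative) if, and only if, $G_\lambda$ has sign $1$ (respectively $-1$).
\end{lemma}

\begin{proof}
We take $e=a$; the other case is symmetric. For $c=b$, (i) follows from $S_a\cap S_b=\{0\}$ and $S_a^*\cap S_b^*=\{0\}$, and (ii) from $\Delta\ne0$. Let $c\in(a,b)$. Denote by $Z_c$ the plane of solutions with a multiple zero at $c$. Its annihilator is the plane $Z_c^*$ of adjoint solutions with a multiple zero at $c$.

(i) If all of $S_a$ vanishes at $c$, then $G(c,s)=0$ for $s>c$. The constant sign forces $G_t(c,s)=0$ for these $s$, so $y_1'(c)=y_2'(c)=0$ and $S_a=Z_c$. If all of $S_a^*$ vanishes at $c$, we get in the same way $S_a^*=Z_c^*$, and again $S_a=Z_c$. In both cases $W_a\sim\kappa(t-c)^4$ and $W_a'\sim4\kappa(t-c)^3$ with $\kappa\neq0$. Also $W_b(c)\ne0$, because $S_b\cap Z_c=\{0\}$. So $\Omega$ changes sign at $c$, in contradiction with \eqref{wr}.

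(ii) By (i), $S_a$ has a basis $y,u$ with $y(c)\ne0=u(c)$. If $W_a(c)=W_a'(c)=0$, then $u'(c)=u''(c)=0$. Thus $0=[u,v]=u'''(c)\,v(c)$ for all $v\in S_a^*$, which contradicts (i).

(iii) On each of $(a,c)$ and $(c,b)$, the functions $\rho\,H_\lambda(\cdot,c)$ and $\rho\,H_\lambda(c,\cdot)$ are a solution and an adjoint solution. They are nontrivial by \eqref{G} and (i). The same is true for $c\in\{a,b\}$, since $S_c$ and $S_c^*$ contain functions with nonzero derivative at $c$.

Finally, if $u\in X$ and $(L-\lambda)u=f\gneqq0$, then (iii) shows that $\sigma u/\rho=\int_I\sigma H_\lambda(\cdot,s)\rho(s)f(s)\,ds$ is positive on $I$. The converse implication is immediate.
\end{proof}

\begin{definition}
A real number $\lambda_1$ is a principal eigenvalue of $L$ if, for $\lambda=\lambda_1$, the space $S_a\cap S_b$ is spanned by a function $\varphi\gg0$ and $S_a^*\cap S_b^*$ contains a function $\psi\gg0$.
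\end{definition}

If $u\in X$ and $Lu=\mu u$, then $(\mu-\lambda_1)\int_Iu\,\psi=0$. So $\lambda_1$ is the only eigenvalue with a positive eigenfunction, and there is at most one principal eigenvalue. It need not be the least eigenvalue. The next lemma is the version for our problem of the results of \cite{ClS,DG,AG}.

\begin{lemma}\label{L:pr}
\begin{enumerate}
\item[(i)] If $G_\lambda$ has sign $\sigma$, then $L$ has a principal eigenvalue $\lambda_1$, and $\sigma(\lambda_1-\lambda)>0$.
\item[(ii)] A principal eigenvalue $\lambda_1$ is a simple zero of $\Delta$, and $(\lambda_1-\lambda)H_\lambda$ converges uniformly, as $\lambda\to\lambda_1$, to a function positive on $I\times I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{L:nd}(iii), Theorem \ref{T:KR} applies to the integral operators with kernels $\sigma H_\lambda(t,s)\rho(s)^2$ and $\sigma H_\lambda(s,t)\rho(s)^2$. Let $r,r^*>0$ be the resulting eigenvalues. Multiplying the eigenfunctions by $\rho$, we obtain an eigenfunction $\varphi\gg0$ of $L$ for the simple eigenvalue $\lambda+\sigma/r$, and an adjoint eigenfunction $\psi\gg0$ for $\lambda+\sigma/r^*$. Since $\int_I\varphi\psi>0$, these eigenvalues coincide.

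(ii) In \eqref{GB}, take $u_k$ with data at $a$ and $v_l$ with data at $b$ independent of $\lambda$, so that $u_1=\varphi$ and $v_1=\psi$ when $\lambda=\lambda_1$. Lagrange's identity gives
\[B_{k1}=[u_k,\psi](b)=(\lambda-\lambda_1)\int_Iu_k\,\psi\,.\]
The entry $B_{12}$ is smooth in $\lambda$ and vanishes at $\lambda_1$. Moreover $B_{22}(\lambda_1)\ne0$, since otherwise $u_2$ would be a second eigenfunction. So $\det B$, a constant multiple of $\Delta$, has a simple zero at $\lambda_1$, and $(\lambda-\lambda_1)B^{-1}\to\diag(1/\int_I\varphi\psi,\,0)$. Therefore
\[(\lambda_1-\lambda)\,G_\lambda(t,s)\longrightarrow\varphi(t)\,\psi(s)\Big/\int_I\varphi\psi\]
uniformly for $t\le s$, together with the mixed derivative. The limit for $t\ge s$ is the same, because both Lagrange's identity and \eqref{GB} change sign. Now apply \eqref{quot}.
\end{proof}

\section{Study of the conjugate points and the contact values}

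A point $c>a$ is a zero of $W_a$ exactly when $\lambda$ is an eigenvalue of $L$ in $V_{[a,c]}$. Likewise, $d<b$ is a zero of $W_b$ exactly when $\lambda$ is an eigenvalue in $U_{[d,b]}$. We call these zeros \emph{conjugate points} and number them from the corresponding end:
\[a=\alpha_0<\alpha_1<\cdots\ \text{ for }W_a\,,\qquad b=\beta_0>\beta_1>\cdots\ \text{ for }W_b\,.\]
Taking annihilators, $S_e\cap Z_c\neq\{0\}$ if, and only if, $S_e^*\cap Z_c^*\ne\{0\}$. So the adjoint equation has the same conjugate points.

\begin{definition}
Let $\lambda\in\R$ and $a\le c\le d\le b$. We say that $\lambda$ is a contact value, with contact pair $(c,d)$, if there are nontrivial $u$, $v$ with $[u,v]=0$ which satisfy one of the following conditions:
\begin{itemize}
\item[$(C_1)$] $u\in S_a$ has a multiple zero at $c$, and $v\in S_b^*$ has a multiple zero at $d$.
\item[$(C_2)$] $v\in S_a^*$ has a multiple zero at $c$, and $u\in S_b$ has a multiple zero at $d$.
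\end{itemize}
In this case $(c,d)=(\alpha_i,\beta_j)$ for some $i,j\ge0$, and $(i,j)$ is called the type of the pair.
\end{definition}

\begin{lemma}\label{L:cor}
\begin{enumerate}
\item[(i)] $(a,b)$ is a contact pair if, and only if, $\lambda$ is an eigenvalue of $L$ in $X_3$ or in $X_1$.
\item[(ii)] $(c,c)$ is a contact pair if, and only if, $W_a(c)=W_b(c)=0$. For $c=a$ and $c=b$, this means that $\lambda$ is an eigenvalue in $U_{[a,b]}$ and in $V_{[a,b]}$, respectively.
\item[(iii)] A principal eigenvalue is not a contact value.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(c,d)=(a,b)$, the functions in $(C_1)$ have triple zeros at $a$ and $b$, and $[u,v]=-u(b)\,v^{[3]}(b)$ vanishes exactly when $u\in X_3$. In the same way $(C_2)$ leads to $X_1$. Assertion (ii) holds because $Z_c^*$ annihilates $Z_c$. At a principal eigenvalue, the proof of Lemma \ref{L:pr} gives $B=\diag(0,B_{22})$ with $B_{22}\neq0$, and likewise with $a$ and $b$ interchanged. So $[u,v]=0$ forces $u\in\R\varphi$ or $v\in\R\psi$, and neither $\varphi$ nor $\psi$ has a multiple zero.
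\end{proof}

The following result links contact pairs with the Green's function.

\begin{lemma}\label{L:zero}
Let $\lambda$ be regular and $c\le d$. If $(c,d)$ is a contact pair, then $H_\lambda(c,d)=0$ or $H_\lambda(d,c)=0$. The converse holds if $G_\lambda$ has constant sign.
\end{lemma}

\begin{proof}
We relate $(C_1)$ to $H_\lambda(c,d)$. The same argument on the triangle $t\ge s$ relates $(C_2)$ to $H_\lambda(d,c)$.

Given $u,v$ as in $(C_1)$, choose $y\in S_a$ with $[y,v]=1$. The basis of $S_b^*$ dual to $(y,u)$ has the form $(v,z)$, so
\begin{equation}\label{split}
-G(t,s)=y(t)\,v(s)+u(t)\,z(s)\,,\qquad t\le s\,.
\end{equation}
Thus $G$, $G_t$, $G_s$ and $G_{ts}$ vanish at $(c,d)$, and $H_\lambda(c,d)=0$.

Conversely, let $G$ have constant sign and $H_\lambda(c,d)=0$. Then $G=G_t=G_s=0$ at $(c,d)$. If this point is on the boundary of the square, we also have $G_{ts}(c,d)=0$. Indeed, at a corner this is the equality $H_\lambda(c,d)=0$, and on an open side the normal derivative of $G$ has constant sign and vanishes at the point. Let $A(t,s)=y_1(t)z_1(s)+y_2(t)z_2(s)$ on all of $I\times I$, and put
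\[u=\begin{cases}A(\cdot,d)\,,&d<b\,,\\A_s(\cdot,b)\,,&d=b\,,\end{cases}\qquad
v=\begin{cases}A(c,\cdot)\,,&c>a\,,\\A_t(a,\cdot)\,,&c=a\,.\end{cases}\]
The functions $u\in S_a$ and $v\in S_b^*$ are nontrivial by Lemma \ref{L:nd}(i), and they have multiple zeros at $c$ and $d$, respectively. Since $[u,A(t,\cdot)]=u(t)$, the bracket $[u,v]$ equals $u(c)$ or $u'(c)$, so it is zero.
\end{proof}

We now obtain the parity rule.

\begin{lemma}\label{L:par}
Suppose that $G_\lambda$ has sign $\sigma$, and let $n_e$ be the number of zeros of $W_e$ in $(a,b)$. Then
\begin{equation}\label{sgn}
\sgn\Delta=\sigma(-1)^{n_a}=\sigma(-1)^{n_b}\,,
\end{equation}
and the type of every contact pair satisfies $(-1)^{i+j}=\sgn\Delta$.
\end{lemma}

\begin{proof}
By \eqref{ends} and Lemma \ref{L:nd}(ii), $W_a$ has sign $(-1)^{n_a}$ just to the left of $b$. As $t\to b$, we have $\Omega\sim(t-b)^2W_a$ if $W_a(b)\ne0$, and $\Omega\sim\frac23(t-b)^2W_a$ if $W_a(b)=0$. So \eqref{wr} gives the first equality in \eqref{sgn}. Similarly, just to the right of $a$, $\Omega$ has the sign of $-W_b$, which is $(-1)^{n_b}$.

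If $(b,b)$ is a contact pair, its type is $(n_a+1,0)$, and $W_a\sim\Delta\,(t-b)$ shows that $\sgn\Delta=(-1)^{n_a+1}$. The pair $(a,a)$ is treated in the same way, using $W_b'(a)=\Delta E(a)$.

Any other contact pair has $c<b$ and $d>a$. Assume $(C_1)$ and rescale $u$ in \eqref{split} so that $W(y,u)=W_a$. Then $W(v,z)=W(z_1,z_2)$. By Lemma \ref{L:nd}(i), $y(c)\ne0$ if $c>a$, while $y'(a)\ne0$ if $c=a$. Hence $f=u/y$ tends to $0$ at $c$. Likewise $h=v/z$ tends to $0$ at $d$. By \eqref{wr},
\[f'=\frac{W_a}{y^2}\,,\qquad h'=\frac{W_b}{\Delta E\,z^2}\,.\]
Near $c$, $W_a(t)$ has the sign of $(-1)^i(t-c)$. Near $d$, $W_b(s)$ has the sign of $(-1)^j(s-d)$. So, on punctured neighborhoods in $I$, $f$ has sign $(-1)^i$ and $h$ has sign $(-1)^j\sgn\Delta$. On a small open rectangle with vertex $(c,d)$ contained in $\{a<t<s<b\}$,
\[-G(t,s)=y(t)\,z(s)\,\big(f(t)+h(s)\big)\,,\qquad y(t)\,z(s)\neq0\,.\]
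If $f$ and $h$ had opposite signs, their sum would take both signs there, since each tends to zero. This proves the claim for $(C_1)$. For $(C_2)$, use the triangle $t\ge s$ and the second identity in \eqref{wr}; the two signs are then $(-1)^j$ and $(-1)^i\sgn\Delta$.
\end{proof}

\section{Main result}

\begin{theorem}\label{T:main}
Let $p_1,\dots,p_4\in C(I)$. If $L$ has no principal eigenvalue, then the Green's function of $T[M]$ in $X$ changes sign whenever it exists.

If $L$ has a principal eigenvalue $\lambda_1$, then there are a largest contact value $\lambda_2<\lambda_1$ and a least contact value $\lambda_3>\lambda_1$, and the following assertions hold.
\begin{enumerate}
\item[(i)] $T[M]$ is strongly inverse positive in $X$ exactly for $M\in(-\lambda_1,-\lambda_2]$, and strongly inverse negative exactly for $M\in[-\lambda_3,-\lambda_1)$. For any other $M$, the Green's function changes sign or does not exist.
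\item[(ii)] There is an integer $n\ge0$, the index of $L$, such that for every $\lambda\in[\lambda_2,\lambda_3]$ each of $W_a$ and $W_b$ has exactly $n$ zeros in $(a,b)$. They are simple, and
\begin{equation}\label{inter}
\beta_n\le\alpha_1\le\beta_{n-1}\le\alpha_2\le\dots\le\beta_1\le\alpha_n\,.
\end{equation}
\item[(iii)] The type $(i,j)$ of a contact pair satisfies
\[i+j\in\{n,n-2,\dots\}\ \text{ at }\lambda_2\,,\qquad i+j\in\{n+1,n-1,\dots\}\ \text{ at }\lambda_3\,.\]
\item[(iv)] If $n=0$, then $\lambda_2$ is the largest eigenvalue below $\lambda_1$ of $L$ in $X_1$ or $X_3$, and $\lambda_3$ is the least eigenvalue above $\lambda_1$ of $L$ in $U_{[a,b]}$ or $V_{[a,b]}$. If $n$ is odd, $\lambda_2$ is not an eigenvalue in any of these four spaces.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{L:pr}(i). Suppose that $\lambda_1$ exists. By Lemma \ref{L:pr}(ii), there is a largest open interval $\Lambda\ni\lambda_1$ such that every $\lambda\in\Lambda\setminus\{\lambda_1\}$ is regular and satisfies $(\lambda_1-\lambda)H_\lambda>0$ on $I\times I$. We first identify the ends of $\Lambda$, and then follow the conjugate points along it.

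\medskip\noindent\emph{Step 1. The interval $\Lambda$ is bounded.}

Fix $\sigma=\pm1$ and $c\in(a,b)$. Take $u\in X$ equal to $\varphi$ near $a$ and $b$, positive on $(a,b)\setminus\{c\}$, and equal to $(t-c)^2+\sigma K(t-c)^4$ near $c$, where $12K>|p_2(c)|$. Then $\sigma(L-\lambda_1)u$ is positive near $c$ and zero near the ends. Hence $\sigma(L-\lambda)u\gneqq0$ when $\sigma(\lambda_1-\lambda)$ is large. Since $u(c)=0$, Lemma \ref{L:nd} shows that $G_\lambda$ cannot have sign $\sigma$ for such $\lambda$.

\medskip\noindent\emph{Step 2. The ends of $\Lambda$.}

If $G_\lambda$ and $G_\mu$ have sign $\sigma$ and $\sigma(\lambda-\mu)>0$, the resolvent identity and Lemma \ref{L:nd}(iii) give, on the closed square,
\begin{equation}\label{mono}
\sigma H_\lambda(t,s)-\sigma H_\mu(t,s)=\sigma(\lambda-\mu)\int_IH_\lambda(t,r)\,H_\mu(r,s)\,\rho(r)^2\,dr>0\,.
\end{equation}
Let $\mu$ be an end of $\Lambda$ and $\sigma=\sgn(\lambda_1-\mu)$. By \eqref{mono}, $G_\lambda$ stays bounded as $\lambda\to\mu$ in $\Lambda$. If $u\in X$ and $Lu=\mu u$, then $u=(\mu-\lambda)\int_IG_\lambda(\cdot,s)u(s)\,ds\to0$. So $\mu$ is regular and, by continuity, $G_\mu$ has sign $\sigma$. By the maximality of $\Lambda$, $H_\mu$ has a zero. Lemmas \ref{L:zero} and \ref{L:cor}(iii) now show that $\mu$ is a contact value and that $\Lambda$ contains none. Thus $\Lambda=(\lambda_2,\lambda_3)$.

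Suppose that $G_{\mu'}$ has constant sign for some $\mu'$ beyond $\mu$. That sign is $\sigma$, by Lemma \ref{L:pr}(i). Then \eqref{mono} gives $\sigma H_\mu>\sigma H_{\mu'}\ge0$ everywhere, a contradiction. Together with Lemma \ref{L:nd}, this proves (i).

\medskip\noindent\emph{Step 3. The conjugate points for $\lambda\in\Lambda$.}

By \eqref{wr}, $\Omega$ has no zeros in $(a,b)$. This includes $\lambda=\lambda_1$, as we see from Lemma \ref{L:pr}(ii) by taking the limit in
\[\Omega(t)=E(t)\,\frac{\Delta}{\lambda_1-\lambda}\,(\lambda_1-\lambda)\,G_\lambda(t,t)\,.\]
So the interior zeros of $W_a$ and $W_b$ are simple and none is common to both. By Lemma \ref{L:cor}(ii), $W_a(b)\ne0$ and $W_b(a)\ne0$. By \eqref{ends}, interior zeros of $W_e$ cannot approach $e$. Therefore the number $n$ of interior zeros of $W_a$ is constant on $\Lambda$.

The quotient $W_b/W_a$ has derivative $\Omega/W_a^2\neq0$, is unbounded at $\alpha_0,\dots,\alpha_n$, and vanishes at $b$. So $W_b$ has exactly one zero in each $(\alpha_{l-1},\alpha_l)$, $1\le l\le n$, and none in $(\alpha_n,b)$. This is (ii) on $\Lambda$.

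\medskip\noindent\emph{Step 4. The conjugate points at an end $\mu$ of $\Lambda$.}

By Lemma \ref{L:nd}(ii), the zeros of $W_a$ in $(a,b]$ are still simple at $\mu$. So there are $n$ interior zeros, or $n-1$ if one has reached $b$. The second case is excluded by \eqref{sgn}, because $\Delta$ keeps its sign near the regular value $\mu$. The same applies to $W_b$, and \eqref{inter} follows by continuity.

\medskip\noindent\emph{Step 5. The types of the contact pairs.}

Let $(\alpha_i,\beta_j)$ be a contact pair at $\mu$. By Step 4, $i,j\le n+1$. If $i=n+1$, then $\alpha_i=b$ and $j=0$. If $1\le i\le n$, then $\beta_j\ge\alpha_i\ge\beta_{n+1-i}$. So $i+j\le n+1$ in all cases. Lemma \ref{L:par} gives $(-1)^{i+j}=\sigma(-1)^n$, and (iii) follows.

The pairs $(a,b)$, $(a,a)$ and $(b,b)$ have types $(0,0)$, $(0,n+1)$ and $(n+1,0)$. Hence (iv) follows from (iii) and Lemma \ref{L:cor}.
\end{proof}

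\begin{remark}
The index is found by counting the zeros of $W_a$ at $\lambda=\lambda_1$. On $[\lambda_2,\lambda_3]$, the functions $u$, $v$ attached to $\alpha_i$, $\beta_j$ are unique up to a factor, by Lemma \ref{L:nd}(i) and, at $\lambda_1$, because $\varphi,\psi\gg0$. So $\lambda_2$ and $\lambda_3$ are the first values, on each side of $\lambda_1$, at which one of finitely many scalar equations holds. Only initial value problems have to be solved to write these equations.
\end{remark}

The comparison result of \cite{CS} for a variable coefficient extends as well.

\begin{corollary}
Let $L$ have a principal eigenvalue and let $q\in C(I)$. If $-\lambda_1<q\le-\lambda_2$ on $I$, then $L+q$ is strongly inverse positive in $X$. If $-\lambda_3\le q<-\lambda_1$ on $I$, it is strongly inverse negative.
\end{corollary}

\begin{proof}
Take $\mu=\lambda_2$ or $\mu=\lambda_3$, respectively. The problem $(L+q)u=f$, $u\in X$, reads $u=(L-\mu)^{-1}f+Ku$, where $K$ has the kernel $|G_\mu(t,s)|\,|\mu+q(s)|$. We have $K\varphi\le\theta\varphi$ with $\theta=\max|\mu+q|/|\lambda_1-\mu|<1$. So the Neumann series converges in the norm $\sup|u|/\varphi$, and all its terms have the sign of the first one.
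\end{proof}

\section{Particular cases}

\subsection{The disconjugate case}

Let $p_3=p_4=0$ and let \eqref{L2} be disconjugate. Then $G_0$ is the composition of two nonnegative second order Green's functions, so $\lambda_1$ exists and $\lambda_2\le0<\lambda_1$. Let $Lu=0$, and suppose that $u$ belongs to $X_1$, $X_3$ or some $V_{[a,c]}$. By Rolle's theorem, the solution $u''$ of \eqref{L2} has two zeros, so $u''\equiv0$ and $u\equiv0$. Hence $n=0$ and $\lambda_2<0$, and Theorem \ref{T:main} reduces to the main theorem of \cite{CS}. Rolle's theorem, applied to the successive factors, also gives $n=0$ under property $(T_d)$ of \cite{CS2}.

Conversely, suppose that $p_3=p_4=0$ and that $L$ has a principal eigenvalue $\lambda_1>0$. From $(\psi^{[2]})''=\lambda_1\psi$ we get $\psi^{[2]}<0$ on $(a,b)$. If a solution $y$ of \eqref{L2} were positive between two zeros $c<d$, integration of $(y\psi^{[1]}-y'\psi)'=y\,\psi^{[2]}$ would give $0\le y'(c)\psi(c)-y'(d)\psi(d)<0$. So the hypothesis of \cite{CS} says precisely that $\lambda_1$ exists and is positive.

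\subsection{Self-adjoint operators}

Let $Lu=u^{(4)}+(p\,u')'+q\,u$, with $p\in C^1(I)$ and $q\in C(I)$ of arbitrary signs, and let $\mu_1\le\mu_2\le\cdots$ be its eigenvalues in $X$. Here $L^*=L$, and the argument of the Morse index theorem identifies $n$.

\begin{corollary}\label{C:sa}
If $\mu_m$ is simple with an eigenfunction $\varphi\gg0$, then $\lambda_1=\mu_m$ and $n=m-1$. In particular, the two intervals are given by the two-point formulas of Theorem \ref{T:main}(iv), with $\lambda_1=\mu_1$, if, and only if, $\mu_1$ is simple with an eigenfunction $\varphi\gg0$.
\end{corollary}

\begin{proof}
Clearly $\mu_m$ is principal. The eigenvalues $\nu_k(c)$ of $L$ in $V_{[a,c]}$ are the min-max values of $\int_a^c(u''^2-p\,u'^2+q\,u^2)$ on $\{u\in H^2(a,c)\mid u(a)=u(c)=u'(c)=0\}$. By rescaling, they are continuous in $c$ and tend to $+\infty$ as $c\to a$. By extension by zero, they are nonincreasing. Moreover $\mu_k\le\nu_k(b)\le\mu_{k+1}$, since one constraint has been added.

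At $\lambda=\mu_m$ we have $W_a(b)\ne0$, so $\nu_k(b)<\mu_m$ for $k<m$ and $\nu_k(b)>\mu_m$ for $k\ge m$. Each $\nu_k$ with $k<m$ takes the value $\mu_m$ exactly once, because the zeros of $W_a$ are isolated. Two of them cannot do so at the same $c$, because $\varphi(c)\ne0$. Thus $n=m-1$. The last assertion follows from Theorem \ref{T:main}.
\end{proof}

\subsection{The operator $u^{(4)}+p\,u''$, with $p\in\R$}

On $[0,\pi]$ the eigenvalues are $k^4-p\,k^2$, with eigenfunctions $\sin kt$. If $p=1+k^2$ for some $k\ge2$, the eigenvalue $1-p$ is double, so the Green's function never has constant sign. For all other $p$, Corollary \ref{C:sa} gives
\[\lambda_1=1-p\,,\qquad n=\#\{k\ge2\mid 1+k^2<p\}\,.\]
In particular, the two-point formulas hold for every $p<5$.

For $p>5$, put $\omega_\pm^2=p/2\pm\sqrt{p^2/4+\lambda}$ and $s_\pm(t)=\sin(\omega_\pm t)/\omega_\pm$, with the usual meaning if $\omega_-^2\le0$. Let
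\[h=s_--\kappa\,s_+\,,\qquad \kappa=s_-(\pi)/s_+(\pi)\,.\]

\begin{corollary}
Let $p>5$, with $p-1$ not the square of an integer. Then $\lambda_2$ and $\lambda_3$ are the values nearest to $1-p$, on each side, at which $h$ has a multiple zero in $[0,\pi]$. The end $\lambda_2$ if $n$ is even, and the end $\lambda_3$ if $n$ is odd, is the nearest root on its side of $s_-(\pi)=s_+(\pi)$. If $n$ is odd, for instance if $5<p<10$, both two-point formulas fail.
\end{corollary}

\begin{proof}
The interval $[\lambda_2,\lambda_3]$ contains no eigenvalue in $X$ other than $\lambda_1$. So on it $\lambda>16-4p\ge-p^2/4$, $n+1<\omega_+<n+2$ and $\omega_-^2<4$. Thus $\kappa$ is continuous and has the sign of $(-1)^n(\lambda_1-\lambda)$, and $h$ spans the solutions with $u(0)=u''(0)=u(\pi)=0$.

If $h$ has a multiple zero at $c$, then $(c,\pi)$ is a contact pair. Conversely, let $\lambda$ be an end and let $G_\lambda$ have sign $\sigma$. The function $w=G_s(\cdot,0)$ is a nonzero multiple of $h(\pi-\cdot)$, and the sine series of $G$ gives
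\[G(t,s)=\frac12\int_{|t-s|}^{\min\{t+s,\,2\pi-t-s\}}w(x)\,dx\,.\]
If $h$ had no multiple zero, then $\sigma w(x)\ge\varepsilon\sin x$ for some $\varepsilon>0$. This would give $\sigma G(t,s)\ge\varepsilon\sin t\sin s$, whereas $H_\lambda$ has a zero.

Since $s_\pm'^2+\omega_\pm^2s_\pm^2=1$, a multiple zero of $h$ at $c$ requires
\[\kappa^2=1+(\omega_+^2-\omega_-^2)\,s_-(c)^2\ge1\,.\]
On the other hand, $\kappa=1$ produces a multiple zero at $0$. So, on the side where $\kappa>0$, the end is the first value with $\kappa=1$. There $s_-(\pi)\ne0$, so $\pi$ is not a multiple zero. For odd $n$, this shows that $\lambda_3$ is not an eigenvalue in $V_{[0,\pi]}$ nor, by reflection, in $U_{[0,\pi]}$. The formula for $\lambda_2$ fails by Theorem \ref{T:main}(iv).
\end{proof}

\subsection{Operators with a non constant coefficient}

Finally, we show that Theorem \ref{T:main}(iii) is optimal.

\begin{theorem}\label{T:opt}
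Let $n\ge1$, $i,j\ge0$ and $i+j\le n+1$. There is $p\in C^\infty[0,1]$ such that $Lu=u^{(4)}+p(t)\,u''$ has a principal eigenvalue and index $n$, and such that $\lambda_2$ (if $i+j-n$ is even) or $\lambda_3$ (if it is odd) has exactly one contact pair, which is of type $(i,j)$.
\end{theorem}

When $i,j\ge1$, Lemma \ref{L:zero} shows that at this end $H_\lambda$ has no zeros on the boundary of the square. So the change of sign starts in the interior.

\begin{proof}
We construct an operator with a double eigenvalue and eigenfunctions of prescribed shape, and then split the eigenvalue.

Put $m=n+1-j$, so that $0\le i\le m\le n+1$. Fix disjoint nondegenerate closed intervals $J_0<J_1<\dots<J_{n+1}$ in $I=[0,1]$, with $0\in J_0$ and $1\in J_{n+1}$. We call the open intervals between them \emph{gaps}. Let $\Gamma$ be the inverse of $-d^2/dt^2$ with Dirichlet conditions. To a weight $\psi\gneqq0$ and a function $\xi\in C^1(I)$ we associate
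\[\varphi=\Gamma\psi\,,\quad \eta=\frac{\Gamma(\psi\xi)}{\varphi}\,,\quad \zeta=\varphi^2\eta'\,,\quad
\bar\xi=\frac{\int\varphi\psi\xi}{\int\varphi\psi}=\frac{\int\varphi\psi\eta}{\int\varphi\psi}\,.\]
Let $P(t)=\int_0^tr\,\psi(r)\,dr$ and $Q(t)=\int_t^1(1-r)\psi(r)\,dr$. The explicit kernel of $\Gamma$ gives
\begin{align}
\zeta(t)&=\iint_{r<t<s}r(1-s)\,\psi(r)\psi(s)\,\big(\xi(s)-\xi(r)\big)\,dr\,ds\nonumber\\
&=P(t)\int_t^1Q\,\xi'+Q(t)\int_0^tP\,\xi'\,.\label{zeta}
\end{align}
We shall arrange the following inequalities, which are stable under small uniform perturbations:
\begin{equation}\label{shape}
\begin{aligned}
\max_{J_i}\,(-1)^i(\eta-\bar\xi)&>\max_{J_l}|\eta-\bar\xi|\quad(l\ne i)\,,\\
\max_{J_m}\,(-1)^m(\xi-\bar\xi)&>\max_{J_l}|\xi-\bar\xi|\quad(l\ne m)\,.
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 1. A model with the required shape.}

Choose $e_l$ in the interior of $J_l$ and let $\psi=\sum_l\kappa_l\,\delta_{e_l}$. Here $\kappa_m=\tau^2$, $\kappa_i=\tau$ if $i\ne m$, and the remaining masses equal $1$. There is at least one of the latter, since $n\ge1$. Let $\phi$ be the polygonal function with vertices at the $e_l$ such that $\phi(0)=\phi(1)=0$,
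\[\phi(e_i)=5(-1)^i\varphi(e_i)\,,\qquad \phi(e_l)=(-1)^l\varphi(e_l)\quad(l\ne i)\,.\]
Write $-\phi''=\sum_l\kappa_l\,\xi_l\,\delta_{e_l}$. The numbers $(-1)^l\kappa_l\xi_l$ are positive and have positive limits as $\tau\to0$. Let $\xi^0\in C^\infty(I)$ equal $\xi_l$ on $J_l$ and have nonzero derivative in the gaps.

For the pair $(\psi,\xi^0)$ we have $\eta=\phi/\varphi$. This function is constant on $[0,e_0]$ and on $[e_{n+1},1]$. On $(e_l,e_{l+1})$, $\zeta$ is a constant of sign $(-1)^{l+1}$, which is the sign of $(\xi^0)'$ in the corresponding gap. As $\tau\to0$, we have $|\bar\xi|\le1+o(1)$, $|\xi_m|\to\infty$ and $\xi_l/\xi_m\to0$ for $l\ne m$. So \eqref{shape} holds for a small $\tau$, which we fix.

Replace each Dirac mass by a narrow smooth bump of the same mass, and add a small positive multiple of $\sin\pi t$. This gives a smooth $\psi^0\gg0$. Let $\psi^*$ equal $\psi^0$ on the $J_l$ and $0$ in the gaps. The pair $(\psi^*,\xi^0)$ still satisfies \eqref{shape}, and its function $\zeta^*$ has the same strict signs as before on the closures of the gaps.

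By \eqref{zeta}, on each $J_l$ the function $\zeta^*$ is a linear combination of $P$ and $Q$. It is a multiple of $P$ on $J_0$ and of $Q$ on $J_{n+1}$. Also $(P/Q)'>0$ on $J_l\cap(0,1)$. Hence $\zeta^*/\rho^3$ is continuous on $I$ and has exactly $n$ zeros, all simple, one in the interior of each of $J_1,\dots,J_n$.

\medskip\noindent\emph{Step 2. An operator with a double eigenvalue.}

In the space $\rho^3C(I)$, with norm $\sup|\zeta|/\rho^3$, take a closed ball $\mathcal B$ centered at $\zeta^*$ whose elements are uniformly bounded away from zero on the gaps. For $\nu>0$ and $\zeta\in\mathcal B$, define $\xi$ and $\psi$ by $\xi(0)=\xi^0(0)$,
\[\xi'=(\xi^0)'+\frac{\nu\,\zeta}{(\psi^0)^2}\,,\qquad \frac1{\psi^{2}}=\frac1{(\psi^0)^{2}}+\frac{(\xi^0)'}{\nu\,\zeta}\,,\quad\psi\ge0\,,\]
where the last quotient is taken as zero on the $J_l$. Then $\psi\le\psi^0$, with equality on the $J_l$, and
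\begin{equation}\label{res}
\psi^2\,\xi'=\nu\,\zeta\,.
\end{equation}
Let $F(\zeta)$ be the right-hand side of \eqref{zeta} for this pair $(\psi,\xi)$. On $J_0$, $P$ is a fixed increasing function of exact order $t^3$, and the analogous statement holds for $Q$ on $J_{n+1}$. So, for two such pairs and $\nu\le1$,
\[\|F(\zeta)-F(\tilde\zeta)\|\le C\big(\|\psi-\tilde\psi\|_{L^1}+\|\xi'-\tilde\xi'\|_{L^1}\big)\,,\]
and $F$ is continuous. The same estimate against $(\psi^*,\xi^0)$ shows, by dominated convergence, that $F(\zeta)\to\zeta^*$ uniformly on $\mathcal B$ as $\nu\to0$. Moreover, the functions $F(\zeta)/\rho^3$ are uniformly Lipschitz. This is clear away from the ends. Near $0$ we have $\xi'=O(t)$ and $(F(\zeta)/P)'=(Q/P)'\int_0^tP\xi'=O(t)$, and similarly near $1$.

By Schauder's theorem, $F$ has a fixed point $\zeta$ for each small $\nu$. Iterating \eqref{zeta}, we see that $\zeta$ and $\xi$ are smooth in $(0,1)$, so $\psi\in C^\infty(I)$. As $\nu\to0$, the functions $\xi$, $\eta$ and $\zeta/\rho^3$ converge uniformly to those of $(\psi^*,\xi^0)$. By \eqref{zeta}, so does $\zeta'$ on each $J_l$. We fix $\nu$ so small that \eqref{shape} holds and $\zeta/\rho^3$ has exactly $n$ zeros $x_1,\dots,x_n$, all simple, with $x_l$ interior to $J_l$. Put $x_0=0$, $x_{n+1}=1$, and subtract $\bar\xi$ from $\xi$ and $\eta$, so that $\bar\xi=0$.

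Both $\eta'$ and $\xi'$ have the sign of $\zeta$. By \eqref{shape}, $|\eta(t)\,\xi(s)|$ therefore attains its maximum only at $(x_i,x_m)$, and
\[\Pi=\eta(x_i)\,\xi(x_m)\quad\text{has sign }(-1)^{i+m}\,.\]

Let $p_0=(\nu\varphi-\psi'')/\psi$, which is smooth on $I$ because $\psi$ is a multiple of $\sin\pi t$ near the ends. Put $L_0u=u^{(4)}+p_0u''$ and
\[\varphi_1=\varphi\,,\quad\varphi_2=\varphi\,\eta\,,\quad\psi_1=\psi\,,\quad\psi_2=\psi\,\xi\,.\]
Then $\psi_k=-\varphi_k''$ and $\psi_k''+p_0\psi_k=\nu\varphi_k$. For $k=2$, the last identity is the derivative of \eqref{res}, since $\zeta'=\varphi\psi(\eta-\xi)$. So $\varphi_1,\varphi_2$ are eigenfunctions of $L_0$ in $X$, and $\psi_1,\psi_2$ are adjoint eigenfunctions, all for the eigenvalue $-\nu$.

\medskip\noindent\emph{Step 3. Splitting the eigenvalue.}

For small $\varepsilon>0$ take $p=p_0-\varepsilon\varphi/\psi$. Then $L\varphi=(\varepsilon-\nu)\varphi$. Write $\lambda=\varepsilon-\nu+\varepsilon\mu$. In \eqref{GB}, let $u_k$ have the data of $\varphi_k$ at $0$, and let $v_l$ have the data of $\psi_l$ at $1$. Lagrange's identity for $L_0$ gives
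\[B_{kl}=\varepsilon\int_0^1\psi_l\,\Big(\frac\varphi\psi\,u_k''+(1+\mu)\,u_k\Big)\,.\]
Hence $B/\varepsilon\to\diag(\gamma_0\mu,\ \gamma_2\mu-\gamma_1)$ as $\varepsilon\to0$, uniformly for bounded $\mu$, where
\[\gamma_0=\int\varphi\psi\,,\qquad\gamma_1=-\int\xi\,\zeta'=\int\xi'\zeta>0\,,\qquad\gamma_2=\int\varphi\psi\,\eta\,\xi\,.\]
Note that $|\gamma_2|<\gamma_0|\Pi|$. Fix $\theta_1>1$ so close to $1$ that $\theta_1|\gamma_2|<\gamma_0|\Pi|$ and that the supremum of $\theta_1|\eta(t)\xi(s)|$ outside $J_i\times J_m$ is less than $|\Pi|$. For $\theta\in[\frac12,\theta_1]$ take
\[\mu=\frac{\theta\,\gamma_1}{\gamma_0\Pi+\theta\gamma_2}\,.\]
Then $\mu$ has the sign of $\Pi$, $|\mu|$ increases with $\theta$, and $\gamma_1-\gamma_2\mu>0$. Using \eqref{GB} on both triangles and \eqref{quot}, as in Lemma \ref{L:pr}, we obtain
\[-\varepsilon\,\mu\,\gamma_0\,\frac{G_\lambda(t,s)}{\varphi(t)\,\psi(s)}\longrightarrow1-\theta\,\frac{\eta(t)\,\xi(s)}{\Pi}\,,\]
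uniformly in $\theta$ and in $(t,s)\in I\times I$.

Let $\varepsilon$ be small. For $\theta=\frac12$, $H_\lambda$ has the strict sign $\sigma=-\sgn\Pi=(-1)^{n+i+j}$. So $L$ has a principal eigenvalue, which must be $\varepsilon-\nu$. For $\theta=\theta_1$ we have $\sigma H_\lambda(x_i,x_m)<0$. Thus the end $\lambda_*$ named in the statement corresponds to some $\theta\in(\frac12,\theta_1)$, and all zeros of $H_{\lambda_*}$ lie in $J_i\times J_m$.

\medskip\noindent\emph{Step 4. The index and the type.}

For $\varepsilon=0$, both $W_a$ and $W_b$ are nonzero multiples of $\zeta$. So, for small $\varepsilon$, each has exactly one zero in each of $J_1,\dots,J_n$ and none in the gaps. By \eqref{ends}, $W_a$ has none in $J_0\setminus\{0\}$ and $W_b$ has none in $J_{n+1}\setminus\{1\}$. By \eqref{inter}, the index is $n$ or $n+1$.

To decide between them, let $d_0$ and $d_1$ be the determinants of the bases $(u_1,u_2)$ and $(v_1,v_2)$ with respect to those in \eqref{detB}. They do not depend on $\varepsilon$, and $\det B=-d_0d_1\Delta$. We have $W(\varphi_1,\varphi_2)=\zeta\sim d_0t^3/3$ at $0$ and $W(\psi_1,\psi_2)=\nu\zeta\sim d_1(t-1)^3/3$ at $1$. Since $\zeta$ changes sign $n$ times, $-d_0d_1$ has sign $(-1)^n$. By Step 3, $\det B$ has sign $-\sgn\mu=\sigma$. So $\sgn\Delta=\sigma(-1)^n$, and \eqref{sgn} shows that the index is $n$.

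Consequently, at $\lambda_*$ the only possible zero of $W_a$ in $J_l$ is $\alpha_l$, and the only possible zero of $W_b$ in $J_l$ is $\beta_{n+1-l}$. By Lemma \ref{L:zero} and $i\le m$, every contact pair of $\lambda_*$ lies in $J_i\times J_m$. Hence it is $(\alpha_i,\beta_j)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} S. Arora, J. Gl\"uck, \emph{An operator theoretic approach to uniform (anti-)maximum principles}, J. Differential Equations 310 (2022), 164--197.

\bibitem{Cab} A. Cabada, \emph{Green's Functions in the Theory of Ordinary Differential Equations}, Springer, 2014.

\bibitem{CCS} A. Cabada, J. \'A. Cid, L. Sanchez, \emph{Positivity and lower and upper solutions for fourth order boundary value problems}, Nonlinear Anal. 67 (2007), 1599--1612.

\bibitem{CS} A. Cabada, L. Saavedra, \emph{Constant sign Green's function for simply supported beam equation}, Adv. Differential Equations 22 (2017), 403--432; arXiv:1604.04245.

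\bibitem{CS2} A. Cabada, L. Saavedra, \emph{Characterization of constant sign Green's function for a two-point boundary-value problem by means of spectral theory}, Electron. J. Differential Equations 2017, No. 146; arXiv:1704.00644.

\bibitem{ClS} Ph. Cl\'ement, G. Sweers, \emph{Uniform anti-maximum principles}, J. Differential Equations 164 (2000), 118--154.

\bibitem{DG} D. Daners, J. Gl\"uck, \emph{The role of domination and smoothing conditions in the theory of eventually positive semigroups}, Bull. Aust. Math. Soc. 96 (2017), 286--298.

\bibitem{DH} P. Dr\'abek, G. Holubov\'a, \emph{Positive and negative solutions of one-dimensional beam equation}, Appl. Math. Lett. 51 (2016), 1--7.

\bibitem{KR} M. G. Krein, M. A. Rutman, \emph{Linear operators leaving invariant a cone in a Banach space}, Uspekhi Mat. Nauk 3 (1948), no. 1, 3--95.

\bibitem{Kr} K. Kreith, \emph{Initial value parameters corresponding to positive Green's functions}, Arch. Math. (Brno) 27 (1991), 161--166.

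\bibitem{LN} W. Leighton, Z. Nehari, \emph{On the oscillation of solutions of self-adjoint linear differential equations of the fourth order}, Trans. Amer. Math. Soc. 89 (1958), 325--377.

\bibitem{SS} I. Schnieders, G. Sweers, \emph{A maximum principle for a fourth-order Dirichlet problem on smooth domains}, Pure Appl. Anal. 2 (2020), 685--702.

\bibitem{Sch} J. Schr\"oder, \emph{Operator Inequalities}, Academic Press, 1980.

\end{thebibliography}
\end{document}
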